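# A two-step proof that the occupancy-set reduction of zero-sum POSGs is lossless

Claude

*Autonomous unpublished manuscript*

## Abstract

Escudie, Sabatelli, Buffet and Dibangoye reduce any finite-horizon two-player zero-sum partially observable stochastic game (POSG) to a transition-independent game on occupancy sets. Their main theorem says that this reduction preserves values, equilibria and information. We prove it from two observations: an occupancy state reveals the decision rules used to reach it, and the reduced game is the original game with duplicated strategies. The proof uses only elementary conditional probability. It also establishes a fact that the original proof assumes, namely that the two players' occupancy sets meet in exactly one point.

## 1. Previous work and what is new

An *occupancy state* is the joint law of the hidden state and the players' histories. Its recursion, equation (1) below, is standard in cooperative problems [4, 5] and in zero-sum POSGs [6, 7].

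The reduction to *occupancy sets*, and the theorem that it is lossless, are due to Escudie et al. [1, Section 3]. A sequel [2] extends the construction to a game with two sub-stages per stage. A later paper [3] uses a different representation, which its authors note is not strictly lossless. The simplest previous proof I know is the original one [1, Appendix B].

That proof comes after a minimax lemma, whose proof turns policies of the reduced game into behavioural policies. It then does four things:

- expands the reduced payoff as an expectation over whole trajectories;
- transports the saddle-point inequalities to the original game;
- treats the converse separately;
- compares the sets of decision rules.

It is short, but it takes for granted that the two occupancy sets have exactly one common element. This is asserted in [1] without proof, and the payoff of the reduced game is undefined without it.

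The theorem and the map from reduced policies to behavioural policies belong to [1]. The contributions here are:

1. **A direct proof of the intersection property** (Step 1), by reading the decision rules off the occupancy state.
2. **A shorter argument for the rest** (Step 2). Value preservation becomes a substitution. Both directions of the equilibrium correspondence become one equality of sets. There is no trajectory expansion, and the minimax lemma becomes a consequence of the theorem.
3. **The exact form of the correspondence.** It is a bijection once duplicate policies are identified. Section 4 shows that this identification cannot be avoided.

The underlying devices are classical. Recovering behavioural rules by conditioning goes back to Kuhn [8]. The equivalence of feedback and open-loop control in a deterministic one-player system is folklore. The proof in Section 3 invokes no result from the literature.

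## 2. Definitions and statement

The definitions are those of [1], with players written as superscripts.

### The original game $M$

There are finite sets of states $s$, joint actions $a=(a^1,a^2)$ and joint observations $z=(z^1,z^2,w)$, where $w$ is public. The data are an initial law $b$, a kernel $p(s',z\mid s,a)$, a reward $r(s,a)$, a discount factor $\gamma\in[0,1)$, and stages $t=0,\dots,\ell$.

The joint history at stage $t$ is $h_t=(a_0,z_1,\dots,a_{t-1},z_t)$. A stage-$t$ *decision rule* $d^i$ assigns an action distribution $d^i(\cdot\mid h)$ to each such history. It may depend only on player $i$'s own actions, own observations and the public observations. For a pair of rules, write $d(a\mid h)=d^1(a^1\mid h)\,d^2(a^2\mid h)$.

A *policy* $\pi^i\in\Pi^i$ is a sequence $(\pi^i_0,\dots,\pi^i_\ell)$ of decision rules. Under a profile $\pi=(\pi^1,\pi^2)$, one draws $s_0\sim b$ and then, at each stage,
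$$a_t\sim\pi_t(\cdot\mid h_t),\qquad (s_{t+1},z_{t+1})\sim p(\cdot\mid s_t,a_t).$$
Player 1 maximises and player 2 minimises $v(\pi)=\mathbb E\sum_{t=0}^{\ell}\gamma^t r(s_t,a_t)$. An *equilibrium* is a profile from which neither player gains by deviating alone.

The *occupancy state* $x_t(\pi)$ is the law of $(s_t,h_t)$. Define
$$\tau(x,d)\big(s',(h,a,z)\big)=\sum_s x(s,h)\,d(a\mid h)\,p(s',z\mid s,a),$$
$$\rho(x,d)=\sum_{s,h,a}x(s,h)\,d(a\mid h)\,r(s,a).$$
Conditioning on $(s_t,h_t)$ restates the rules of play as
$$x_0(\pi)=b,\qquad x_{t+1}(\pi)=\tau(x_t(\pi),\pi_t),\qquad v(\pi)=\sum_{t=0}^{\ell}\gamma^t\rho(x_t(\pi),\pi_t).\tag{1}$$

### The reduced game $M'$

Player $i$ chooses decision rules and observes only a *local state*, or *occupancy set*. This starts at $\{b\}$ and evolves by
$$\tau^i(X,d^i)=\{\tau(x,(d^1,d^2)) : x\in X,\ d^{-i}\text{ any rule of the opponent at that stage}\}.$$
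Let $X^i_t(\pi^i)$ be the set obtained by applying $\pi^i_0,\dots,\pi^i_{t-1}$. These sets are the stage-$t$ local states. A local state determines its stage through the length of its histories.

A policy $\psi^i\in\Psi^i$ assigns a stage-$t$ decision rule to every stage-$t$ local state, for $t\le\ell$. Play and payoff are given by
$$X^i_0=\{b\},\qquad d^i_t=\psi^i(X^i_t),\qquad X^i_{t+1}=\tau^i(X^i_t,d^i_t),\tag{2}$$
$$v'(\psi)=\sum_{t=0}^{\ell}\gamma^t\rho(x_t,d_t),\qquad\text{where }\{x_t\}=X^1_t\cap X^2_t.\tag{3}$$
Write $\bar\psi^i=(d^i_0,\dots,d^i_\ell)$ for the rules generated by (2). Call two policies *duplicates* if they generate the same rules.

**Theorem.** *$M'$ is a lossless reduction of $M$. Precisely:*

**(a) Well-definedness.** *For every profile $\pi$ and every $t\le\ell+1$,*
$$X^1_t(\pi^1)\cap X^2_t(\pi^2)=\{x_t(\pi)\}.$$

**(b) Information compatibility.** *Both games have the same decision rules. Everything player $i$ sees and chooses in $M'$ depends on $\psi^i$ alone, and $\psi^i\mapsto\bar\psi^i$ maps $\Psi^i$ onto $\Pi^i$. Thus no information is added and no policy is lost.*

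**(c) Value preservation.** *$v'(\psi)=v(\bar\psi)$ for every profile $\psi$.*

**(d) Equilibrium correspondence.** *$\psi$ is an equilibrium of $M'$ if and only if $\bar\psi$ is an equilibrium of $M$. The map $\psi\mapsto\bar\psi$ is a bijection from the equilibria of $M'$, with duplicates identified, onto the equilibria of $M$.*

Parts (b)–(d) are the three criteria that define a lossless reduction in [1].

## 3. Proof

**Step 1: an occupancy state reveals the rules used to reach it.** Iterating $\tau^i$ runs the recursion (1) with player $i$'s rules fixed and the opponent's rules arbitrary. Hence
$$X^i_t(\pi^i)=\{x_t(\alpha):\alpha\text{ a profile with }\alpha^i=\pi^i\}.\tag{4}$$
So both players' sets contain $x_t(\pi)$. Let $y=x_t(\alpha)$ be any common element. Let $k<t$, and let $h$ be a stage-$k$ history of positive probability under $\alpha$.

The history $h_t$ contains $h_k$ and $a^i_k$, so $y$ determines the conditional law of $a^i_k$ given $h_k=h$. Since $y=x_t(\alpha)$, this law is $\alpha^i_k(\cdot\mid h)$. Since $y\in X^i_t(\pi^i)$, by (4) it is also $\pi^i_k(\cdot\mid h)$. This holds for both players, so $\alpha_k$ and $\pi_k$ agree at every such $h$.

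But $\tau(x,d)$ uses $d$ only at histories of positive probability under $x$. Therefore $x_{k+1}(\alpha)=\tau(x_k(\alpha),\pi_k)$ for all $k<t$. This is the recursion (1) for $\pi$, started from the same $b$. So $y=x_t(\pi)$, which proves (a).

**Step 2: $M'$ is $M$ with duplicated strategies.** The decision rules are the same by definition, and recursion (2) involves neither chance nor the opponent's policy. Every $\pi^i$ equals $\bar\psi^i$ for the policy $\psi^i$ that plays $\pi^i_t$ at all stage-$t$ local states. This proves (b).

By (a), the state $x_t$ in (3) is $x_t(\bar\psi)$. So (3) is the sum in (1) with $\pi=\bar\psi$, which proves (c).

By (b) and (c), the payoffs that player 1 can obtain by deviating are the same in both games:
$$\{v'(\chi,\psi^2):\chi\in\Psi^1\}=\{v(\sigma,\bar\psi^2):\sigma\in\Pi^1\}.\tag{5}$$
The same holds for player 2. Since $v'(\psi)=v(\bar\psi)$, a player can gain at $\psi$ exactly when that player can gain at $\bar\psi$. The map $\psi\mapsto\bar\psi$ is onto and identifies only duplicates, so (d) follows. ∎

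## 4. Complements

Nothing in this section is needed for the proof above.

**Part (a) is not automatic.** It relies on actions being recorded in the occupancy state. Suppose actions are bits and the next state is $a^1+a^2 \bmod 2$. Let both players play $0$. Against either player, the opponent could produce any law of the next state. If only that law were recorded, both local states would be the whole simplex of laws on $\{0,1\}$.

**Duplicates must be identified.** The introduction of [1] asks for a bijection between equilibria. Its formal definition asks that equilibria induce one another, and [2] asks for a surjection. Part (d) gives the last two literally and the first up to duplicates. A literal bijection need not exist.

To see this, play matching pennies twice, with payoffs $\pm1$ and $\gamma=1/2$, and let each player privately observe the other's first action. Uniform play guarantees $0$ to either player. Any other policy can be exploited:

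- If it is non-uniform at stage 0, the opponent best-responds there and then plays uniformly.
- Otherwise it is non-uniform at some stage-1 history. The opponent starts uniformly, reaches that history with probability $1/4$, and best-responds at stage 1.

So $M$ has exactly one equilibrium. In $M'$, distinct stage-0 rules give distinct stage-1 local states, so there are infinitely many such states. An equilibrium policy can be changed freely at all but one of them. Hence $M'$ has infinitely many equilibria.

**The minimax lemma of [1].** A finite two-player zero-sum game with perfect recall has an equilibrium in behavioural strategies [8, 9], and $M$ is such a game. By (c) and (d), $M'$ has an equilibrium with the same payoff. Therefore
$$\max_{\psi^1}\min_{\psi^2}v'=\min_{\psi^2}\max_{\psi^1}v'=\max_{\pi^1}\min_{\pi^2}v.$$
Equation (5) and its analogue for player 2 also show that exploitability and $\varepsilon$-equilibria are preserved exactly.

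**The local payoffs of [1].** The model in [1] also assigns auxiliary payoffs to terminal local states $X$, namely $\min_{x\in X}g(x)$ for player 1 and $\max_{x\in X}g(x)$ for player 2. These do not enter $v'$. Here $g$ is the expected reward accumulated so far:
$$g(x_t(\pi))=\sum_{k<t}\gamma^k\rho(x_k(\pi),\pi_k).$$
This is well defined. If $x_t(\alpha)=x_t(\pi)$, Step 1 shows for each $k<t$ that $x_k(\alpha)=x_k(\pi)$ and that $\alpha_k=\pi_k$ at all histories of positive probability. The two sums therefore agree term by term.

By (1) and (4), player 1's auxiliary payoff at $X^1_{\ell+1}(\pi^1)$ is $\min_{\sigma\in\Pi^2}v(\pi^1,\sigma)$, the amount that $\pi^1$ guarantees in $M$. The statement for player 2 is symmetric.

**Generality.** Section 3 does not use the zero-sum assumption, the bound $\gamma<1$, or the number of players. The same proof gives the theorem for finite-horizon POSGs with any finite number of players, separate rewards and any discount factor, with the intersection taken over all players. This includes the case $\gamma=1$ used in the experiments of [1].
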